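# A coupling proof of the high-dimensional central limit theorem for generalized Wishart processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Song, Yao and Yuan proved a central limit theorem for the empirical eigenvalue measures of generalized Wishart processes by means of Rebolledo's martingale central limit theorem. We give a direct proof under the same hypotheses. Listed in increasing order, the eigenvalues are the values of the quantile function of their empirical measure. This allows us to build an exact copy of the limiting Gaussian process from the Brownian motions that drive them, and Doob's inequality shows that the fluctuation process is close to that copy. No martingale central limit theorem, tightness argument or characteristic function is used. The proof also covers particle systems and gives an error bound.

## 1. Introduction

Graczyk and Małecki (2013) studied the stochastic differential equation (SDE) on symmetric $N\times N$ matrices

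$$
dX_t^N=g_N(X_t^N)\,dB_t\,h_N(X_t^N)+h_N(X_t^N)\,dB_t^{\intercal}\,g_N(X_t^N)+b_N(X_t^N)\,dt, \tag{1.1}
$$

where $B$ is a Brownian matrix and the continuous functions $g_N,h_N,b_N$ are applied spectrally. Its solutions are called generalized Wishart processes. Particular coefficients give the symmetric Brownian motion (Dyson, 1962), the Wishart process (Bru, 1991) and the symmetric Ornstein–Uhlenbeck process (Chan, 1992).

Until they collide, the ordered eigenvalues $\lambda_1^N\le\dots\le\lambda_N^N$ solve

$$
d\lambda_i^N=2g_N(\lambda_i^N)h_N(\lambda_i^N)\,dW_i+\Big(b_N(\lambda_i^N)+\sum_{j:j\ne i}\frac{G_N(\lambda_i^N,\lambda_j^N)}{\lambda_i^N-\lambda_j^N}\Big)dt. \tag{1.2}
$$

Here $G_N(x,y)=g_N^2(x)h_N^2(y)+g_N^2(y)h_N^2(x)$, and the $W_i$ are independent Brownian motions for a filtration $(\mathcal F_t)$. The empirical measure

$$
L_N(t)=\frac1N\sum_{i=1}^N\delta_{\lambda_i^N(t)}
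$$

belongs to $M_1(\mathbb R)$, the space of probability measures with the weak topology. Its limits as $N\to\infty$ were studied by Chan (1992) and Rogers and Shi (1993) in special cases. Song, Yao and Yuan (2020) treated (1.2) when $b_N\to b$ and $NG_N\to G$ uniformly.

Suppose that $L_N(t)$ has a deterministic limit $\mu_t$. For a test function $f$, set

$$
\mathcal L_t^N(f)=N\langle f,L_N(t)-\mu_t\rangle,\qquad K_f(x,y)=\frac{f'(x)-f'(y)}{x-y}\,G(x,y),
$$

where the quotient is $f''(x)$ on the diagonal. The centered fluctuation process is

$$
\begin{aligned}
Q_t^N(f)={}&\mathcal L_t^N(f)-\mathcal L_0^N(f)-\int_0^t\mathcal L_s^N(f'b)\,ds-\frac12\int_0^t\langle f''(x)G(x,x),\mu_s\rangle\,ds\\
&-\int_0^t\mathcal L_s^N\Big(\int K_f(x,\cdot)\,\mu_s(dx)\Big)ds-\frac N2\int_0^t\big\langle K_f,(L_N(s)-\mu_s)^{\otimes2}\big\rangle\,ds .
\end{aligned}\tag{1.3}
$$

Song, Yao and Yuan (2019, Theorem 2.1) showed that $Q^N$ has a Gaussian limit. Their central limit theorem (CLT) followed the work of Cabanal-Duvillard (2001) on Dyson's Brownian motion and Wishart processes, and of Anderson, Guionnet and Zeitouni (2010, Section 4.3.3) on the former. Their proof reduces $Q^N$ to a martingale, using an equation for $\mu$ obtained by the method of their earlier paper. It then computes the limits of the cross-variations and applies the functional CLT of Rebolledo (1980). Tightness in path space and the Gaussian nature of the limit both come from that theorem. In related problems, Huang and Landon (2019) compute joint characteristic functions instead.

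The purpose of this paper is to remove that part of the argument. Let $q_\nu$ denote the quantile function of $\nu\in M_1(\mathbb R)$. We construct a white noise $\xi_N$ on $[0,T]\times(0,1)$ whose increments over $N$ horizontal strips are the $W_i/\sqrt N$. The process

$$
Z_t^N(f)=\int_0^t\!\!\int_0^1 (f'\sigma)\big(q_{\mu_s}(u)\big)\,\xi_N(ds,du),\qquad \sigma(x)=\sqrt{2G(x,x)},
$$

has a deterministic integrand, so it has exactly the limiting law for every $N$. The martingale part of $Q^N(f)$ is essentially the same integral with $L_N(s)$ in place of $\mu_s$. One $L^2$ estimate, for one test function at a time, therefore proves the functional and multivariate statement.

The stochastic calculus needed consists of Itô's formula, Itô's isometry and Doob's inequality. Lévy's characterization of Brownian motion is used only to remove the sign of $g_Nh_N$.

Several ingredients come from earlier work.

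- The reduction to a martingale follows Song, Yao and Yuan (2019), though we shorten it. Passing to the limit in Itô's formula to get the equation for $\mu$ is standard (Rogers and Shi, 1993).
- The closest precedent for the coupling is Fontbona, Guérin and Méléard (2009). They couple Brownian motions with a white noise through optimal transport maps, to obtain convergence rates for Landau-type particle systems. Their construction needs densities and a measurability theorem for the transport maps. Here the ordering of the eigenvalues makes the strips deterministic, and neither is needed.
- Comparing eigenvalues with quantiles is a familiar device for Dyson's Brownian motion, usually supported by rigidity estimates (see, e.g., Bourgade and Mody, 2019). Here weak convergence is enough.

The paper is organized as follows. Section 2.1 proves the CLT for eigenvalues, and Section 2.2 extends it to particle systems. Section 3 reads off an error bound. Two elementary lemmas are proved in Section 4.

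## 2. Central limit theorems

Throughout, $T<\infty$ is fixed and $\|\cdot\|_\infty$ is the supremum norm.

### 2.1. Central limit theorem for eigenvalues of generalized Wishart processes

The space of test functions is

$$
\mathbb F=\big\{f\in C_b^2(\mathbb R):\ f'b,\ \ K_f\ \text{ and }\ f'(x)^2G(x,x)\ \text{ are bounded}\big\}.
$$

**Theorem 2.1.** *Let $b$ and $G$ be continuous, with*

$$
\varepsilon_N:=N\|b_N-b\|_\infty+N\|NG_N-G\|_\infty\longrightarrow0. \tag{2.1}
$$

*Suppose that (1.2) has a non-exploding and non-colliding solution, and that for each $t\in[0,T]$ the measure $L_N(t)$ converges weakly, in probability, to a deterministic $\mu_t\in M_1(\mathbb R)$.*

*Then, for $k\in\mathbb N$ and $f_1,\dots,f_k\in\mathbb F$, the process $(Q^N(f_1),\dots,Q^N(f_k))$ converges in distribution in $C([0,T],\mathbb R^k)$ to the centered Gaussian process $(\mathcal G(f_1),\dots,\mathcal G(f_k))$ with covariance*

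$$
\mathbb E[\mathcal G_t(f_i)\mathcal G_s(f_j)]=2\int_0^{t\wedge s}\langle f_i'(x)f_j'(x)G(x,x),\mu_r\rangle\,dr. \tag{2.2}
$$

*Moreover, on an extension of the probability space there are copies $\{Z^N(f)\}_{f\in\mathbb F}$ of the family $\{\mathcal G(f)\}_{f\in\mathbb F}$ such that*

$$
\mathbb E\sup_{t\le T}|Q_t^N(f)-Z_t^N(f)|^2\longrightarrow0,\qquad f\in\mathbb F. \tag{2.3}
$$

The hypothesis on $L_N$ holds in particular when $L_N\to\mu$ in $C([0,T],M_1(\mathbb R))$, almost surely or in distribution. Thus the statement contains Theorem 2.1 of Song, Yao and Yuan (2019).

**Proof.** Write $\lambda_i=\lambda_i^N$, $\sigma_N(x)=\sqrt{2NG_N(x,x)}$ and $\sigma(x)=\sqrt{2G(x,x)}$. Replace $dW_i$ by $\operatorname{sgn}\big((g_Nh_N)(\lambda_i)\big)dW_i$, with $\operatorname{sgn}0=1$. By Lévy's characterization, the new $W_i$ are again independent $(\mathcal F_t)$-Brownian motions. The noise term in (1.2) is now $N^{-1/2}\sigma_N(\lambda_i)\,dW_i$.

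Fix $f\in\mathbb F$ and put

$$
K=K_f,\qquad \varphi_N=f'\sigma_N,\qquad \varphi=f'\sigma,\qquad \kappa(x)=\tfrac12f''(x)\big(\sigma^2(x)-G(x,x)\big).
$$

Note that $\kappa(x)=\frac12f''(x)G(x,x)=\frac12K(x,x)$. The difference quotient of $f'$ equals $\int_0^1f''(y+\theta(x-y))\,d\theta$, so it is continuous and bounded by $\|f''\|_\infty$. By (2.1), $\sigma_N^2\to\sigma^2$ uniformly, and hence $\sigma_N\to\sigma$ uniformly. Therefore

$$
\begin{gathered}
f'b,\ K,\ \kappa,\ \varphi\ \text{ are bounded and continuous},\\
\delta_N:=\|\varphi_N-\varphi\|_\infty+\|f''(\sigma_N^2-\sigma^2)\|_\infty\longrightarrow0 .
\end{gathered}\tag{2.4}
$$

We take $N$ large enough that $\varepsilon_N,\delta_N\le1$.

*Step 1. Reduction to a martingale.* For $\nu\in M_1(\mathbb R)$ and for a measure-valued path $m$, define

$$
A(\nu)=\langle f'b,\nu\rangle+\tfrac12\langle K,\nu\otimes\nu\rangle,\qquad
\Phi_t(m)=\langle f,m_t-m_0\rangle-\int_0^tA(m_s)\,ds .
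$$

Since $K$ is symmetric, expanding the quadratic function $A$ around $\mu_s$ shows that (1.3) is the identity

$$
Q_t^N(f)=N\Phi_t(L_N)-N\Phi_t(\mu)-\int_0^t\langle\kappa,\mu_s\rangle\,ds. \tag{2.5}
$$

By Itô's formula, $\sum_if(\lambda_i)$ has the martingale part

$$
M_t^N=\frac1{\sqrt N}\sum_{i=1}^N\int_0^t\varphi_N(\lambda_i(s))\,dW_i(s),\qquad \mathbb E|M_t^N|^2\le T(\|\varphi\|_\infty+1)^2,
$$

and the drift

$$
\sum_i(f'b_N)(\lambda_i)+\frac12\sum_{i\ne j}\frac{f'(\lambda_i)-f'(\lambda_j)}{\lambda_i-\lambda_j}G_N(\lambda_i,\lambda_j)+\frac1{2N}\sum_i(f''\sigma_N^2)(\lambda_i).
$$

Replacing $(b_N,G_N,\sigma_N)$ by $(b,G/N,\sigma)$ changes this drift by at most

$$
r_N:=(\|f'\|_\infty+\|f''\|_\infty)\,\varepsilon_N+\delta_N .
$$

After we add and subtract the terms $i=j$, the modified drift is $NA(L_N)+\langle\kappa,L_N\rangle$. Hence

$$
\sup_{t\le T}\Big|N\Phi_t(L_N)-M_t^N-\int_0^t\langle\kappa,L_N(s)\rangle\,ds\Big|\le Tr_N. \tag{2.6}
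$$

Dividing by $N$ gives $\Phi_t(L_N)\to0$ in probability. But $A$ is bounded and continuous by Lemma 4.1, so $\Phi_t(L_N)\to\Phi_t(\mu)$ by Lemma 4.2. Thus $\Phi_t(\mu)=0$ for every $t$. In particular, $Q^N(f)$ has continuous paths. Now (2.5), (2.6) and Lemma 4.2 give

$$
\sup_{t\le T}|Q_t^N(f)-M_t^N|\le Tr_N+\int_0^T|\langle\kappa,L_N(s)-\mu_s\rangle|\,ds\longrightarrow0\quad\text{in }L^2. \tag{2.7}
$$

*Step 2. The coupling.* Let $\mathcal H=L^2([0,T]\times(0,1))$. A *white noise* is a linear family $\{\xi(v)\}_{v\in\mathcal H}$ of centered Gaussian variables with $\mathbb E\,\xi(v)^2=\|v\|_{\mathcal H}^2$. Extend the probability space so that it carries a white noise $\xi$ independent of $\mathcal F_T$.

Let $I_i=(\frac{i-1}N,\frac iN)$. Let $P$ be the orthogonal projection of $\mathcal H$ onto the functions that are constant in $u$ on each $I_i$. On $I_i$, the function $Pv$ equals $\bar v_i(s)=N\int_{I_i}v(s,u)\,du$. Define

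$$
\xi_N(v)=\frac1{\sqrt N}\sum_{i=1}^N\int_0^T\bar v_i(s)\,dW_i(s)+\xi(v-Pv).
$$

This is linear in $v$. Its two terms are independent centered Gaussian variables, with variances $\|Pv\|_{\mathcal H}^2$ and $\|v-Pv\|_{\mathcal H}^2$. So $\xi_N$ is a white noise, and its construction does not involve $f$.

With $q_\nu(u)=\inf\{x:\nu(-\infty,x]\ge u\}$, set

$$
\psi(s,u)=\varphi(q_{\mu_s}(u)),\qquad \psi^N(s,u)=\varphi_N(q_{L_N(s)}(u)),\qquad Z_t^N(f)=\xi_N(\mathbf 1_{[0,t]}\psi).
$$

The function $\psi$ is deterministic, so the family $\{Z_t^N(f)\}$, indexed by $t$ and $f$, is centered Gaussian. Since $q_{\mu_r}$ carries Lebesgue measure to $\mu_r$, its covariance is

$$
\mathbb E[Z_t^N(f_i)Z_s^N(f_j)]=\int_0^{t\wedge s}\langle f_i'f_j'\sigma^2,\mu_r\rangle\,dr,
$$

which is (2.2).

Because the eigenvalues are ordered, $\psi^N(s,u)=\varphi_N(\lambda_i(s))$ for $u\in I_i$. In particular, $\psi^N$ lies in the range of $P$. Since $P$ commutes with multiplication by $\mathbf 1_{[0,t]}(s)$,

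$$
M_t^N-Z_t^N(f)=\frac1{\sqrt N}\sum_{i=1}^N\int_0^t\big(\varphi_N(\lambda_i(s))-\bar\psi_i(s)\big)dW_i(s)-\xi\big(\mathbf 1_{[0,t]}(\psi-P\psi)\big).
$$

The last term has the law of a Brownian motion run with a continuous deterministic clock, and we take its continuous version. The two terms are then independent continuous martingales, so their difference is a martingale. Doob's inequality, Itô's isometry and Pythagoras' theorem give

$$
\mathbb E\sup_{t\le T}|M_t^N-Z_t^N(f)|^2\le4\,\mathbb E\|\psi^N-P\psi\|_{\mathcal H}^2+4\|\psi-P\psi\|_{\mathcal H}^2=4\,\mathbb E\|\psi^N-\psi\|_{\mathcal H}^2. \tag{2.8}
$$

The right side tends to zero. Indeed, $\|\varphi_N-\varphi\|_\infty\to0$, and Lemma 4.2 applies to the map $\nu\mapsto\varphi\circ q_\nu$, which is bounded and continuous by Lemma 4.1.

*Step 3. Conclusion.* Together, (2.7) and (2.8) prove (2.3). Hence the uniform distance between $(Q^N(f_j))_{j\le k}$ and $(Z^N(f_j))_{j\le k}$ tends to zero in probability. The second process has the law of $(\mathcal G(f_j))_{j\le k}$ for every $N$, so the first converges in distribution to it. ∎

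When the eigenvalues stay bounded, the boundedness conditions on the test functions can be dropped. This recovers Corollary 2.1 of Song, Yao and Yuan (2019).

**Corollary 2.1.** *In the setting of Theorem 2.1, suppose that for some $R$ the events $\Omega_N=\{\max_i\sup_{t\le T}|\lambda_i^N(t)|\le R\}$ satisfy $\mathbb P(\Omega_N)\to1$. Then the convergence in distribution holds for all $f_1,\dots,f_k\in C^2(\mathbb R)$.*

**Proof.** Each $\mu_t$ is carried by $[-R,R]$. Compose $f$, $f'b$, $K$, $\kappa$, $\varphi$ and $\varphi_N$, in each variable, with the map $x\mapsto\max(-R,\min(x,R))$. Take the suprema in $\delta_N$ and $r_N$ over $[-R,R]$. Then (2.4) holds.

Nothing computed from $\mu$ has changed. On $\Omega_N$, nothing computed from the eigenvalues has changed either, including $M^N$, by the local property of stochastic integrals. So (2.5) and (2.6) hold on $\Omega_N$, and Step 1 yields $\sup_t|Q_t^N(f)-M_t^N|\to0$ in probability. Steps 2 and 3 apply as written. ∎

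**Remark 2.1.** The map $f\mapsto Z^N(f)$ is linear by construction, which gives Proposition 2.1 of Song, Yao and Yuan (2019). Also, $\xi_N$ is independent of $\mathcal F_0$. Hence, if the initial fluctuations $(\mathcal L_0^N(f_j))_{j\le k}$ converge in distribution, they do so jointly with $(Q^N(f_j))_{j\le k}$, and the two limits are independent.

### 2.2. Central limit theorem for particle systems

Graczyk and Małecki (2014) extended (1.2) to ordered particles $x_1^N\le\dots\le x_N^N$ solving

$$
dx_i^N=\sigma^N(x_i^N)\,dW_i+\Big(b_N(x_i^N)+\sum_{j:j\ne i}\frac{H_N(x_i^N,x_j^N)}{x_i^N-x_j^N}\Big)dt, \tag{2.9}
$$

with $H_N$ symmetric. Let $\tilde\sigma$, $b$ and $H$ be the uniform limits of $\sqrt N\sigma^N$, $b_N$ and $NH_N$. Define $L_N$ from the particles, and define $K_f$ with $H$ in place of $G$.

Let $\widetilde Q^N(f)$ be given by (1.3), with $f''(x)G(x,x)$ replaced by $f''(x)(\tilde\sigma^2(x)-H(x,x))$. Let $\widetilde{\mathbb F}$ consist of the $f\in C_b^2(\mathbb R)$ for which $f'b$, $K_f$, $f'\tilde\sigma$ and $f''\tilde\sigma^2$ are bounded. The next result contains Theorem 2.2 of Song, Yao and Yuan (2019).

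**Theorem 2.2.** *Let $\tilde\sigma$, $b$ and $H$ be continuous, and let (2.1) hold with $(H_N,H)$ in place of $(G_N,G)$. Suppose that (2.9) has a non-exploding and non-colliding solution, with $L_N(t)\to\mu_t$ as in Theorem 2.1. Then the conclusions of Theorem 2.1 hold for $\widetilde Q^N$ and $\widetilde{\mathbb F}$, with limiting covariance*

$$
\int_0^{t\wedge s}\langle f_i'f_j'\tilde\sigma^2,\mu_r\rangle\,dr .
$$

**Proof.** Take $(G_N,G,\sigma_N,\sigma)=(H_N,H,\sqrt N\sigma^N,\tilde\sigma)$ and keep the $W_i$ unchanged. Steps 1–3 use neither the sign of $\sigma$ nor the relation $\sigma^2(x)=2G(x,x)$, so only (2.4) has to be checked.

The function $\kappa(x)=\frac12(f''\sigma^2)(x)-\frac12K(x,x)$ is bounded and continuous, as are $f'b$, $K$ and $\varphi$. Also $\|f''\sigma\|_\infty^2\le\|f''\|_\infty\|f''\sigma^2\|_\infty<\infty$. With $d_N=\|\sigma_N-\sigma\|_\infty$, we get

$$
\delta_N\le\big(\|f'\|_\infty+2\|f''\sigma\|_\infty\big)d_N+\|f''\|_\infty d_N^2\longrightarrow0. \qquad ∎
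$$

## 3. Applications

The proof turns a rate in the law of large numbers into a rate in the CLT. Put

$$
w_N^2=\mathbb E\int_0^T\!\!\int_0^1|q_{L_N(s)}(u)-q_{\mu_s}(u)|^2\,du\,ds .
$$

The inner integral is the squared quadratic Wasserstein distance between $L_N(s)$ and $\mu_s$.

**Proposition 3.1.** *In Theorem 2.1, suppose that $\varphi$ and $\kappa$ are Lipschitz. Then*

$$
\Big(\mathbb E\sup_{t\le T}|Q_t^N(f)-Z_t^N(f)|^2\Big)^{1/2}\le Tr_N+2\sqrt T\,\delta_N+\big(\sqrt T\operatorname{Lip}\kappa+2\operatorname{Lip}\varphi\big)w_N .
$$

**Proof.** In (2.7), write $\langle\kappa,\nu\rangle=\int_0^1\kappa(q_\nu(u))\,du$ and apply the Cauchy–Schwarz inequality. In (2.8), use $|\psi^N-\psi|\le\delta_N+\operatorname{Lip}\varphi\,|q_{L_N(s)}-q_{\mu_s}|$. Adding the two bounds gives the claim. ∎

For Dyson's Brownian motion, $b_N=0$ and $NG_N=1$. For the Ornstein–Uhlenbeck matrix process, $b_N(x)=-x/2$ and $NG_N=1/2$. In both cases $r_N=\delta_N=0$. For $f\in\mathbb F\cap C_b^3(\mathbb R)$, the bound becomes, respectively,

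$$
\Big(\tfrac{\sqrt T}{2}\|f'''\|_\infty+2\sqrt2\,\|f''\|_\infty\Big)w_N\qquad\text{and}\qquad\Big(\tfrac{\sqrt T}{4}\|f'''\|_\infty+2\|f''\|_\infty\Big)w_N .
$$

## 4. Useful lemmas

The first lemma is classical; see the proof of Theorem 25.6 in Billingsley (1995).

**Lemma 4.1.** *The function $q_\nu$ carries Lebesgue measure on $(0,1)$ to $\nu$. If $\varphi\in C_b(\mathbb R)$ and $K\in C_b(\mathbb R^2)$, then the maps $\nu\mapsto\varphi\circ q_\nu\in L^2(0,1)$ and $\nu\mapsto\langle K,\nu\otimes\nu\rangle$ are bounded and continuous on $M_1(\mathbb R)$.*

**Proof.** We have $q_\nu(u)\le x$ if and only if $u\le\nu(-\infty,x]$. This gives the first claim, and also the joint measurability of $(\nu,u)\mapsto q_\nu(u)$.

Let $\nu_n\to\nu$, and let $u$ be a continuity point of $q_\nu$. If $x<q_\nu(u)<y$, then $\nu(-\infty,x]<u<\nu(-\infty,y]$. When $x$ and $y$ are not atoms of $\nu$, these inequalities also hold for $\nu_n$ with $n$ large, so that $x<q_{\nu_n}(u)\le y$. Hence $q_{\nu_n}(u)\to q_\nu(u)$.

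A monotone function has at most countably many discontinuities, so $q_{\nu_n}\to q_\nu$ almost everywhere. Both continuity claims follow by bounded convergence, since $\langle K,\nu\otimes\nu\rangle=\iint K(q_\nu(u),q_\nu(v))\,du\,dv$. ∎

**Lemma 4.2.** *Suppose that $L_N(s)\to\mu_s$ in probability for each $s\in[0,T]$. Let $F$ be a bounded continuous map from $M_1(\mathbb R)$ to $\mathbb R$ or to $L^2(0,1)$. Then $\mathbb E\|F(L_N(s))-F(\mu_s)\|^2$ tends to zero for each $s$, and so does its integral over $[0,T]$.*

**Proof.** The path $\mu$ is measurable, because $\langle\phi,\mu_s\rangle=\lim_N\mathbb E\langle\phi,L_N(s)\rangle$ for $\phi\in C_b(\mathbb R)$. By continuity, $F(L_N(s))\to F(\mu_s)$ in probability. Apply bounded convergence, first in $\omega$ and then in $s$. ∎
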